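# Weissman's obstruction over all local and global fields, and the automorphic spectrum of covers of tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a nonarchimedean local field, Shi and Zhao defined the extended pure inner forms of a metaplectic cover and determined those on which Weissman's obstruction vanishes. We extend their construction and theorem to every reductive group over every local or global field. The global obstruction has a new part, invisible at every place, and its vanishing is necessary and sufficient for a central core character to occur in the cuspidal spectrum. For covers of arbitrary tori we compute the automorphic multiplicities exactly. They are unbounded already for double covers of two-dimensional tori over $\mathbb Q$.

## 1. Introduction

Let $F$ be a local or global field with absolute Galois group $\Gamma$. Let $A\subset\mathbb C^\times$ be a finite subgroup whose order $N$ is invertible in $F$. Let $G$ be a connected reductive $F$-group with centre $Z$. Fix an étale metaplectic cover, that is, a pointed morphism $\mu:BG\to B^4A(1)$. Brylinski–Deligne covers are a special case [BD, Zh].

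The cover determines a reductive group $G^\sharp$ with centre $Z^\sharp$, and a finite morphism $\iota:Z^\sharp\to Z$ [SZ, §1.3]. Put
$$\mathcal K=\ker\iota,\qquad \Pi=\pi_1G,\qquad \Pi^\sharp=\pi_1G^\sharp,\qquad M=\operatorname{coker}(\Pi^\sharp\to\Pi).$$

### Previous results

For nonarchimedean $F$, Shi and Zhao [SZ] attach a cover $\widetilde G_\beta$ to each $G$-isocrystal $\beta$. An L-parameter determines a genuine character $\chi$ of $\widetilde Z^\sharp$. This gives a character $\Omega_\beta(\chi)$ of $\mathcal K(F)$, which must be trivial for the L-packet on $\widetilde G_\beta$ to be nonempty. Weissman first found this obstruction for tori [W1, W2].

The main theorem of [SZ] gives an exact sequence
$$\Pi^\sharp_\Gamma\to\Pi_\Gamma\xrightarrow{\gamma}\operatorname{Hom}(\mathcal K(F),\mathbb C^\times)\to1.$$
It shows that $\Omega_\beta(\chi)=1$ if and only if the Kottwitz invariant of $\beta$ maps to $\Omega_1(\chi)^{-1}$.

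Also over nonarchimedean fields, Nakata [N1] computes the groups indexing packets of tori under mild hypotheses. Le and Zhao [LZ] study depth-zero supercuspidal packets of tame covers, and parametrize packets of tori by a dual central extension.

Globally, the best results I know concern Brylinski–Deligne covers of tori with $\beta=1$. Weissman [W2] classifies their automorphic representations by central characters. He estimates the multiplicities and proves multiplicity one for split tori. Nakata [N2] proves that a global $\mathcal S$-group is finite over number fields. That group picks out the automorphic members of a packet, under the assumption that there is one.

### New results

Let $B(F,G)$ be Kottwitz's set [Ko], and let $G_\beta$ be the automorphism group of $\beta\in B(F,G)$. The Kottwitz invariant $\kappa(\beta)$ lies in
$$\Pi_F=\begin{cases}\Pi_\Gamma& F\text{ local},\\ (\Pi\otimes\mathbb Z[V_E]_0)_\Gamma& F\text{ global}.\end{cases}$$
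Here $E/F$ is any finite Galois extension splitting $\Pi$, and $\mathbb Z[V_E]_0$ is the group of degree-zero sums of places of $E$. The same notation applies to any finitely generated Galois module, and $(-)_F$ is right exact.

In §3 we construct a cover $\widetilde G_\beta$ of $G_\beta(F)$ for every local $F$. For global $F$ we construct a cover $\widetilde G_\beta$ of $G_\beta(\mathbb A)$, split over $G_\beta(F)$. Let $\widetilde Z^\sharp$ be the pullback of $\widetilde G_1$ along $\iota$. For every $\beta$ there is a homomorphism $j_\beta:\widetilde Z^\sharp\to\widetilde G_\beta$ with central image.

A *core character* is a continuous genuine character $\chi$ of $\widetilde Z^\sharp$, required to be trivial on $Z^\sharp(F)$ when $F$ is global. Put
$$K=\begin{cases}\mathcal K(F)&F\text{ local},\\ \ker\big(Z^\sharp(\mathbb A)/Z^\sharp(F)\to Z(\mathbb A)/Z(F)\big)&F\text{ global}.\end{cases}$$
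A representative $z$ of an element of $K$ has a unique lift $i_\beta(z)\in\widetilde Z^\sharp$ that $j_\beta$ sends to $1$ (local case) or into $G_\beta(F)$ (global case). The *obstruction* is the character $\Omega_\beta(\chi)=\chi\circ i_\beta$ of $K$. For global $F$, put
$$\Xi=\ker\big(\mathrm{Sha}^1(F,\mathcal K)\to H^1(F,Z^\sharp)\big).$$

**Theorem A.** *Let $F$ be any local or global field, and let $\chi$ be a core character.*

1. *The group $K$ is compact, and there is a canonical surjection $\gamma:\Pi_F\to\widehat K$ onto its Pontryagin dual. For local $F$, its kernel is the image of $\Pi^\sharp_F$. For global $F$, its kernel contains that image with index $|\mathrm{Sha}^1(F,\mathcal K)|/|\Xi|$, and there is an exact sequence*
$$0\to\mathcal K(\mathbb A)/\mathcal K(F)\to K\to\Xi\to0 .$$
2. *For every $\beta\in B(F,G)$,*
$$\Omega_\beta(\chi)=\Omega_1(\chi)\,\gamma(\kappa(\beta)).$$
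3. *There is always a $\beta$ with $\Omega_\beta(\chi)=1$. It can be taken basic if $F$ is nonarchimedean local, if $F$ is a function field, or if $G$ is a torus. Over a number field, it can be taken basic if and only if the same holds for $\chi_v$ at each archimedean place $v$.*
4. *Suppose $\chi$ is unitary. Then $\Omega_\beta(\chi)=1$ if and only if $\widetilde Z^\sharp$ acts by $\chi$ on some irreducible unitary representation of $\widetilde G_\beta$ (local case), or on some cuspidal automorphic representation of $\widetilde G_\beta$ (global case).*

The nonarchimedean case of (1)–(3) is the theorem of Shi and Zhao.

Now let $F$ be global and let $G=T$ be a torus. Write $\check\Lambda\subset\check\Lambda^\sharp$ for the character lattices of $T$ and $T^\sharp$. The module $\mathcal K$ is Cartier self-dual, so $\check\Lambda^\sharp/\check\Lambda\cong\mathcal K$. We use three invariants.

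- The Tate pairing on $H^1(F_v,\mathcal K)$ pulls back to the finite group $H^1(F_v,\check\Lambda^\sharp)$. Let $d_v>0$ be the square root of the index of its radical. Almost all $d_v$ equal $1$.
- Let $\tau(T)=|H^1(F,\check\Lambda)|/|\mathrm{Sha}^1(F,T)|$. This is Ono's expression for the Tamagawa number.
- Let $Z^\dagger\subset T(\mathbb A)$ be the image of the centre of the cover. Let $\mathcal S=(T(F)\cap Z^\dagger)/(T(F)\cap\iota T^\sharp(\mathbb A))$ be Nakata's group.

**Theorem B.** *Let $\chi$ be a unitary core character and $\beta\in B(F,T)$. The space $L^2(T(F)\backslash\widetilde T_\beta,\chi)$ is nonzero if and only if $\gamma(\kappa(\beta))=\Omega_1(\chi)^{-1}$. In that case it is a Hilbert direct sum of the irreducible unitary representations with core character $\chi$ on which the rational central elements act trivially. Each occurs with multiplicity*
$$m=|\mathcal S|\cdot|\Xi|\cdot\frac{\tau(T)}{\tau(T^\sharp)}\cdot\frac{[(\check\Lambda^\sharp)^\Gamma:\check\Lambda^\Gamma]}{|\mathcal K(F)|}\cdot\prod_v d_v .$$
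*In particular, $m$ is independent of $\beta$ and $\chi$.*

In §7 we give Brylinski–Deligne covers for which $m$ is unbounded, for which $\Xi\ne0$, and for which the archimedean condition in A(3) fails.

The obstruction of [SZ] depends on an L-parameter only through $\chi$, so we work with $\chi$ throughout. No Langlands correspondence is assumed or constructed. For nonabelian $G$, A(4) concerns core characters and does not assert that an individual L-packet is nonempty.

## 2. Preliminaries

We write $A$ additively when it is a coefficient group. Orientation conventions enter only through universal signs, which could replace $\gamma$ by its inverse or $\mu$ by $-\mu$. We fix them to agree with [SZ].

### 2.1. The quadratic structure

We use the following results of [SZ, Proposition 3.1.3, Corollary 3.3.2, §4.2].

A $G$-torsor $P$ induces a torsor $P_{\rm ab}$ under $G_{\rm ab}=\Pi\otimes^L\mathbb G_m$. Its Kummer class $c(P)$ is a section of $\Pi\otimes^L\widehat{\mathbb Z}(1)[2]$.

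The bilinear form of $\mu$ gives a map of complexes $h:Z\to R\mathcal Hom(\Pi,A)[1]$ and a nullhomotopy of $h\circ\iota$. The induced map on $\mathcal K$ is an isomorphism
$$\mathcal K\cong\mathcal Hom(M,A).\tag{2.1}$$
Write $\langle\ ,\ \rangle:\Pi\otimes\mathcal K\to A$ for the resulting pairing.

For a $G$-torsor $P$ and a $Z$-torsor $\mathcal Z$, there is a functorial isomorphism
$$\mu(P\otimes\mathcal Z)\cong\mu(P)+\mu(\mathcal Z)+c(P)\cup h(\mathcal Z).\tag{2.2}$$
It is the evident one when either torsor is trivial. It holds over any base on which $N$ is invertible.

### 2.2. The Kottwitz gerbe

For $E/F$ finite Galois, put $Y_E=\mathbb Z$ in the local case and $Y_E=\mathbb Z[V_E]_0$ in the global case. Cup product with Tate's class in $H^2(\operatorname{Gal}(E/F),\operatorname{Hom}(Y_E,E^\times))$ gives isomorphisms
$$\widehat H^i(\operatorname{Gal}(E/F),Y_E)\cong\widehat H^{i+2}(\operatorname{Gal}(E/F),E^\times)\tag{2.3}$$
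for all $i$ [Ta, Ko].

These classes define an inverse system $X$ of gerbes over $F$. The set $B(F,G)$ classifies $G$-torsors on $X$. The group $G_\beta$ is a form of the centralizer of a torus in $G$, so it is connected reductive. For global $F$ there are localization maps $X_v\to X$. On characters of the bands, they take the coefficient at a chosen place above $v$.

We use three results of [Ko].

- **(K1)** The map $\kappa$ is natural in $G$ and compatible with localization. It is bijective for tori, and bijective on basic elements for nonarchimedean $F$ (§§11, 13).
- **(K2)** If $G'\to G$ is a central extension by a torus, then $B(F,G')\to B(F,G)$ is surjective (Proposition 10.4).
- **(K3)** For global $F$, an element $a\in\Pi_F$ is the invariant of a basic element if and only if each archimedean localization $a_v$ is (§15).

### 2.3. A presentation of the gerbe

For local $F$, write $X$ as a tower of $\mathbb G_m$-gerbes $X_n$.

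For global $F$, choose increasing, exhausting sequences of finite Galois extensions $E_n$ and finite nonempty sets of places $S_n$. Require $S_n$ to contain the archimedean places and those ramified in $E_n$. By Chebotarev we may also require each cyclic subgroup of $\operatorname{Gal}(E_n/F)$ to fix a place above $S_n$.

Let $D_n$ be the torus whose characters are the elements of $Y_{E_n}$ supported above $S_n$. Pushing out gives $D_n$-gerbes $X_n$ with $X=\varprojlim X_n$. Torsors and cohomology on $X$ mean the colimits of those on the $X_n$.

Choose inductively increasing finite sets $S'_n\supset S_n$, and models $\mathcal X_n$ over the $S'_n$-integers of these gerbes and their transition maps. Let $v\notin S'_n$. The map $X_v\to X_n$ is trivial on bands, so it factors through an $F_v$-point of $X_n$.

The decomposition group at $v$ is cyclic. It therefore fixes a place above $S_n$ and permutes a basis of $X^*(D_n)$. Hence $H^1(F_v,D_n)=0$, and all $F_v$-points of $X_n$ are isomorphic. Since $H^2(\mathcal O_v,D_n)=0$, the model has an $\mathcal O_v$-point. We obtain a factorization
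$$X_v\to\operatorname{Spec}\mathcal O_v\to\mathcal X_n.$$
For each $v\notin S'_1$, choose one for the largest $n$ with $v\notin S'_n$, and use its composites for smaller $n$. Spreading out now gives the following principle.

> **(∗)** Any finite collection of torsors, cocycles and homotopies on $X$ extends to some $\mathcal X_n$ away from finitely many places. Its restriction to $X_v$ therefore comes from $\operatorname{Spec}\mathcal O_v$ for almost all $v$. Two such extensions agree at almost all $v$.

This presentation depends on neither $G$ nor $\mu$. We fix it once and for all. Every result below holds for every choice of it.

## 3. The covers

### 3.1. Cohomology of the gerbe

The construction of [SZ] uses the fact that, for nonarchimedean $F$, passing to isocrystals does not change cohomology with coefficients in $A(1)$. This fails for archimedean fields and number fields. The following lemma replaces it.

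**Lemma 3.1.** *For every local or global $F$, we have $H^3(X,A(1))=0$, and the Kummer class gives an isomorphism $B(F,\mathbb G_m)\otimes A\cong H^2(X,A(1))$. The map $H^2(F,A(1))\to H^2(X,A(1))$ is injective.*

*Proof.* We may take $A(1)=\mu_N$. Let $p_n:X_n\to\operatorname{Spec}F$ be the projection, and put
$$C^\bullet=\varinjlim\tau_{\le1}Rp_{n*}\mathbb G_m.$$
Its cohomology sheaves are $\mathbb G_m$ and $Y=\varinjlim Y_E$. The connecting maps $H^i(F,Y)\to H^{i+2}(F,\mathbb G_m)$ are, up to sign, cup product with the class of the gerbe. By (2.3) they are surjective for $i=0$ and bijective for $i\geq1$. Thus
$$H^2(F,C^\bullet)=H^3(F,C^\bullet)=0,\qquad H^1(F,C^\bullet)=\operatorname{Pic}X=B(F,\mathbb G_m).$$

A geometric fibre of $p_n$ is the classifying stack of a torus $D$. Its cohomology with coefficients in $\mu_N$, in degrees $0,1,2,3$, is $\mu_N,\ 0,\ X^*(D)/N,\ 0$. The vanishing in degree one gives the injectivity statement.

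It also follows that the fibre of $N:C^\bullet\to C^\bullet$ is $\varinjlim\tau_{\le3}Rp_{n*}\mu_N$. Its long exact sequence gives the other two statements. ∎

For local $F$ we have $B(F,\mathbb G_m)=\mathbb Z$, so we obtain an isomorphism $\operatorname{tr}:H^2(X,A(1))\to A$. For global $F$ we have $B(F,\mathbb G_m)=\mathbb Z[V_F]_0$. Then (K1) gives the reciprocity law
$$\sum_v\operatorname{tr}_v(x)=0\qquad\text{for }x\in H^2(X,A(1)).\tag{3.1}$$

By (3.1) and the fundamental exact sequence for the Brauer group, the restriction of $\operatorname{tr}_v$ to $H^2(F_v,A(1))$ is $u\cdot\operatorname{inv}_v$ for one $u\in\mathbb Z/N$ independent of $v$. By Lemma 3.1, $u$ is a unit. So we may use these traces in Poitou–Tate duality.

### 3.2. Central extensions

The following construction is Deligne's [De]; see also [Zh, §2.1].

Let $P$ be a $G$-torsor on a stack $\mathcal Y$. Applying $\mu$ to automorphisms gives a monoidal map
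$$\ell_P:\operatorname{Aut}(P)\to\operatorname{Maps}(\mathcal Y,B^3A(1)).$$
Let $\mathcal E(\mathcal Y,P)$ be the group of pairs $(g,\sigma)$, where $\sigma$ is a homotopy class of trivializations of $\ell_P(g)$. It is functorial under pullback.

If $H^3(\mathcal Y,A(1))=0$, this is a central extension of $\operatorname{Aut}(P)$ by $H^2(\mathcal Y,A(1))$. For $\mathcal Y=\operatorname{Spec}\mathcal O_v$ with $N\in\mathcal O_v^\times$, both cohomology groups vanish, and $\mathcal E(\mathcal Y,P)=\operatorname{Aut}(P)$.

**Local covers.** Put $\widetilde G_\beta=\mathcal E(X,\beta)$. By Lemma 3.1 this is a central extension of $G_\beta(F)$ by $A$.

To topologize it, let $\mathcal O$ be the henselization of $G_\beta$ at an $F$-point $g$. By base change, $X\times\operatorname{Spec}\mathcal O$ and $X$ have the same cohomology with coefficients in $A(1)$. So a lift of $g$ extends, uniquely as a germ, to a lift of the universal automorphism over an étale neighbourhood of $g$. Étale maps are local homeomorphisms on $F$-points. We obtain local sections, stable under products and inverses, and they define the topology.

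For nonarchimedean $F$, $X$ is the gerbe of the category of isocrystals. Pullback to $\operatorname{Spec}\breve F/\mathrm{Frob}^{\mathbb Z}$ preserves $G$-torsors and cohomology with coefficients in $A(1)$. We therefore recover the covers of [SZ].

**Adelic covers.** For global $F$, pull $\widetilde G_{\beta_v}$ back to $G_\beta(F_v)$. By (∗), for almost all $v$ the torsor $\beta_v$ comes from a torsor $P_v$ on $\operatorname{Spec}\mathcal O_v$. This gives a section
$$G_\beta(\mathcal O_v)\to\operatorname{Aut}(P_v)=\mathcal E(\operatorname{Spec}\mathcal O_v,P_v)\to\widetilde G_{\beta_v}.$$
It is continuous. Indeed, over a small open pro-$p$ subgroup with $p\nmid N$, there is a continuous splitting and no other splitting.

Define $\widetilde G_\beta$ as the restricted product for these sections, modulo the kernel of the sum $\bigoplus_vA\to A$. By (∗), localization maps $\mathcal E(X,\beta)$ into the restricted product. By Lemma 3.1 and (3.1), the resulting map to $\widetilde G_\beta$ factors through a splitting
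$$s_\beta:G_\beta(F)\to\widetilde G_\beta.$$
For $\beta=1$ and $\mu$ of Brylinski–Deligne type, functoriality along $X\to\operatorname{Spec}F$ and [Zh, §2.3] give back the usual covers and splittings.

### 3.3. The map $j_\beta$

Let $\mathcal E^\sharp(\mathcal Y)$ be the pullback of $\mathcal E(\mathcal Y,1)$ to $Z^\sharp(\mathcal Y)$. On $Z^\sharp$-torsors the last term of (2.2) is trivialized. Hence (2.2) gives a homomorphism
$$\mathcal E(\mathcal Y,P)\times\mathcal E^\sharp(\mathcal Y)\to\mathcal E(\mathcal Y,P)$$
that is the identity on the first factor. Its restriction $j_P$ to the second factor therefore has central image.

The map $j_P$ commutes with pullback. It thus respects the local sections defining the topology, almost all integral sections, and the rational splittings. This defines $j_\beta$ locally and adelically. Taking $\beta=1$ shows that $\widetilde Z^\sharp$ is commutative.

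## 4. Proof of Theorem A(1)–(3)

### 4.1. The map $\gamma$

For local $F$, put $\gamma(a)(k)=\langle a,k\rangle$. By (2.1) we have $K=\operatorname{Hom}(M_\Gamma,A)$, and (1) follows.

Let $F$ be global. Let $K^+$ be the group of isomorphism classes of pairs $(\delta,z)$, where $\delta$ is a $\mathcal K$-torsor over $F$ and $z=(z_v)$ with $z_v\in\delta(F_v)$. There is an exact sequence
$$0\to\mathcal K(\mathbb A)/\mathcal K(F)\to K^+\to\mathrm{Sha}^1(F,\mathcal K)\to0 .$$

Put $Z'=Z^\sharp/\mathcal K\subset Z$. For a point $t$ of $Z'$, write $\delta_t=\iota^{-1}(t)$. If $z\in Z^\sharp(\mathbb A)$ represents an element of $K$, then $t=\iota(z)$ lies in $Z'(F)$. The map $z\mapsto(\delta_t,z)$ embeds $K$ in $K^+$.

The torsors $\delta_t$ are exactly those that become trivial in $H^1(F,Z^\sharp)$. Any family of local points of $\delta_t$ is adelic, because $\iota$ is finite. So $K$ is the preimage of $\Xi$ in $K^+$. This proves the exact sequence in (1). It also proves compactness, since $\mathrm{Sha}^1(F,\mathcal K)$ is finite.

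Let $E/F$ be finite Galois and split $\Pi$ and $\mathcal K$. Let $(\delta,z)\in K^+$. By Chebotarev, a locally trivial torsor under a constant finite abelian group is trivial. So there is a point $y\in\delta(E)$. For $w\mid v$, the point $z_v$ gives $z_w\in\delta(E_w)=\delta(E)$. Define
$$\gamma\Big(\sum_w\lambda_w\otimes w\Big)(\delta,z)=\sum_w\langle\lambda_w,z_w-y\rangle .\tag{4.1}$$
This is independent of $y$ because $\sum_w\lambda_w=0$. It factors through coinvariants because $z_{gw}=gz_w$ for $g\in\Gamma$. It is unchanged on enlarging $E$.

The map $y\mapsto(y-z_w)_w$ identifies $\delta$ with a Galois-stable coset of the constant maps in $\operatorname{Maps}(V_E,\mathcal K(E))$. Conversely, every such coset gives a pair $(\delta,z)$, with $z_w$ the member vanishing at $w$. Thus (4.1) identifies
$$K^+\cong\big(\operatorname{Maps}(V_E,\mathcal K(E))/\mathcal K(E)\big)^\Gamma=\operatorname{Hom}(M_F,A).$$
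So $M_F=\operatorname{coker}(\Pi^\sharp_F\to\Pi_F)$ is the Pontryagin dual of $K^+$. Restricting characters to $K$ proves (1).

### 4.2. A secondary pairing

In this subsection, allow $\Pi$ to be any finitely generated Galois module and $\mathcal K$ any finite Galois module killed by $N$, with an equivariant pairing $\Pi\otimes\mathcal K\to A$. The formulas for $\gamma$ still make sense.

Let $P$ be a $\Pi\otimes^L\mathbb G_m$-torsor on $X$, and $\delta$ a $\mathcal K$-torsor over $F$. Then $c(P)\cup\delta$ is a section of $B^3A(1)$ over $X$. A point $y$ of $\delta$ gives a trivialization $\rho(y)$ of this section.

For local $F$ and $k\in\mathcal K(F)$, bilinearity gives
$$\rho(y)-\rho(y+k)=k(c(P))\in H^2(X,A(1)).\tag{4.2}$$
The universal sign here is absorbed in the convention of §2. Put $\{P,k\}=\operatorname{tr}k(c(P))$.

For global $F$ and $(\delta,z)\in K^+$, Lemma 3.1 provides a trivialization $\sigma$ of $c(P)\cup\delta$ over $X$. Put
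$$\{P,(\delta,z)\}=\sum_v\operatorname{tr}_v\big(\sigma_v-\rho(z_v)\big).$$
For almost all $v$, the point $z_v$ is integral, and by (∗) both trivializations come from $\operatorname{Spec}\mathcal O_v$. They then agree, so the sum is finite. By (3.1) it is independent of $\sigma$.

Both $\gamma$ and $\{\ ,\ \}$ have the following naturality. Suppose $f:\Pi'\to\Pi$ and $g:\mathcal K\to\mathcal K'$ are adjoint for the two pairings. Then pushing the first argument along $f$ gives the same value as pushing the second along $g$. For $\gamma$ this is clear from the formula. For $\{\ ,\ \}$ it follows from the isomorphism $c(f_*P')\cup\delta\cong c(P')\cup g_*\delta$, which is functorial in $\delta$.

### 4.3. Proof of (2)

Return to the modules attached to $G$. Since $\chi$ is genuine, (2) follows from the next two lemmas.

**Lemma 4.1.** *For $z\in K$, we have $i_\beta(z)=i_1(z)\cdot\{\beta_{\rm ab},z\}$.*

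*Proof.* The nullhomotopy of $h\circ\iota$ factors $h|_{Z'}$ through the connecting map $Z'\to\mathcal K[1]$. Put $t=\iota(z)$. Looping (2.2) in its second variable therefore gives
$$\ell_\beta(t)\cong\ell_1(t)+c(\beta)\cup\delta_t .$$
By construction, $j_\beta$ trivializes the last term locally by $\rho(z_v)$.

Let $F$ be global. Choose trivializations $\sigma'$ and $\sigma$ of the two terms on the right over $X$. Then
$$s_1(t)=(t,\sigma'_v)_v,\qquad s_\beta(t)=(t,\sigma'_v+\sigma_v)_v,\qquad j_\beta(i_1(z))=(t,\sigma'_v+\rho(z_v))_v.$$
Since $j_\beta(i_\beta(z))=s_\beta(t)$, comparing the last two expressions proves the claim.

For local $F$ we have $t=1$. The same computation applies with the canonical $\sigma'$ and with $\sigma=\rho(0)$, by (4.2). ∎

**Lemma 4.2.** *We have $\{\beta_{\rm ab},z\}=\gamma(\kappa(\beta))(z)$.*

*Proof.* We reduce to induced tori, in the manner of Kottwitz. Choose a $z$-extension $G'\to G$ and lift $\beta$ by (K2). The group $G'_{\rm ab}$ is a torus. For a suitable $E$, choose a surjection
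$$\Pi'=\mathbb Z[\operatorname{Gal}(E/F)]^r\to X_*(G'_{\rm ab}).$$
By (K1) and right exactness of $(-)_F$, there is a $\Pi'\otimes\mathbb G_m$-torsor $P'$ that induces $\beta_{\rm ab}$, with $\kappa(P')$ mapping to $\kappa(\beta)$. By naturality, it suffices to prove the identity for $P'$ and $\mathcal K'=\mathcal Hom(\Pi',A)$.

First work over a local field, with $\Pi'$ any permutation lattice. Choose a generator of $A$. An invariant map $k:\Pi'\to A$ then lifts to an invariant map $\Pi'\to\mathbb Z$. Pushing $P'$ along this lift reduces the identity
$$\operatorname{tr}k(c(P'))=\langle\kappa(P'),k\rangle\tag{4.3}$$
to the case of $\mathbb G_m$. There it is the definition of $\operatorname{tr}$.

Now let $F$ be global. Shapiro's lemma and Chebotarev give
$$\mathrm{Sha}^1(F,\mathcal K')=\mathrm{Sha}^1(E,A)^r=0.$$
So the pushed-out pair $(\delta',z')$ has a rational point $y\in\delta'(F)$. Take $\sigma=\rho(y)$. By (4.2) and (4.3),
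$$\{P',(\delta',z')\}=\sum_v\langle\kappa(P'_v),z'_v-y\rangle .$$
By (K1), this is (4.1) with the places of $E$ grouped according to the place of $F$ below them. ∎

### 4.4. Proof of (3)

The cocharacter lattice of a maximal $F$-torus of $G$ surjects onto $\Pi$. By (K1) and right exactness, $\kappa:B(F,G)\to\Pi_F$ is surjective. So (1) and (2) give a $\beta$ with $\Omega_\beta(\chi)=1$. For tori every $\beta$ is basic. For nonarchimedean fields use (K1).

Let $F$ be global. The restriction of $\Omega_\beta(\chi)$ to $\mathcal K(F_v)$ is $\Omega_{\beta_v}(\chi_v)$, so the archimedean condition is necessary.

Conversely, suppose we are given basic $b_v$ with $\Omega_{b_v}(\chi_v)=1$ for all $v\mid\infty$. Choose $a\in\Pi_F$ with $\gamma(a)=\Omega_1(\chi)^{-1}$. By the local cases of (1) and (2), each $\kappa(b_v)-a_v$ comes from $\Pi^\sharp_{\Gamma_v}$.

The map $\Pi^\sharp_F\to\bigoplus_{v\mid\infty}\Pi^\sharp_{\Gamma_v}$ is surjective, because the degree can be corrected at one finite place. We can therefore arrange $a_v=\kappa(b_v)$ for all $v\mid\infty$ without changing $\gamma(a)$. Now apply (K3). For function fields the archimedean condition is empty. ∎

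## 5. Proof of Theorem A(4)

Write $J=G_\beta$, $H=\widetilde G_\beta$ and $C=j_\beta(\widetilde Z^\sharp)$. The group $C$ is central, and it is closed because $\iota$ is finite.

By definition, $\Omega_\beta(\chi)=1$ means that $\chi$ descends to $C$ and, in the global case, is trivial on $C\cap J(F)$. This proves necessity. Locally, sufficiency follows by disintegrating the unitary representation $\operatorname{Ind}_C^H\chi$.

Globally we use the classical method of Poincaré series with one cuspidal component. Unipotent radicals lift canonically to the cover [MW, Appendix I].

**Step 1: the image of $J(F)$ in $H/C$ is discrete.** The group $(J/Z')(F)$ is discrete in $(J/Z')(\mathbb A)$. So it suffices to consider the image of $Z'(F)$ in $Z'(\mathbb A)/\iota Z^\sharp(\mathbb A)$. This quotient injects continuously into $\prod'_vH^1(F_v,\mathcal K)$. There the image of $H^1(F,\mathcal K)$ is discrete [Mi, I §4].

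**Step 2: a cuspidal test function.** Choose a finite place $v$ that splits in a splitting field of $J$ and $\mathcal K$. Excluding finitely many places, we may assume that:

- $N\in\mathcal O_v^\times$, the integral sections exist, and $j_\beta$ respects them;
- $J$ is reductive and $\iota$ is finite over $\mathcal O_v$;
- $\chi$ is trivial on $Z^\sharp(\mathcal O_v)$;
- the residue field $k_v$ is so large that an anisotropic maximal torus of $J_{\rm ad}$ over $k_v$ has a character in general position.

Then $J_{\rm ad}(k_v)$ has an irreducible cuspidal character [DL, Theorem 8.3]. Let $f_v$ be its pullback to $J(\mathcal O_v)$.

Let $H^v$ be the cover of $J$ over the adeles away from $v$. Choose $f^v\in C_c(H^v)$, nonnegative, with $f^v(1)>0$. Extend $f_v\otimes f^v$ by zero from the open subgroup $J(\mathcal O_v)\times H^v$ to a function $f_0$ on $H$.

For the unipotent radical $U$ of any proper $F_v$-parabolic subgroup, we claim that
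$$\int_{U(F_v)}f_0(xuy)\,du=0\qquad(x,y\in H).\tag{5.1}$$
Conjugating $U$, assume $y=1$. If the integrand is not identically zero, translate so that $x\in J(\mathcal O_v)\times H^v$. The parabolic extends over $\mathcal O_v$, and the integral is then over $U(\mathcal O_v)$. On this pro-$p$ group the integral section and the canonical lift agree. So the integral is a multiple of a sum over $U(k_v)$, which vanishes by cuspidality.

**Step 3: the Poincaré series.** Put
$$f(g)=\int_Cf_0(cg)\chi(c)^{-1}dc,\qquad \varphi(g)=\sum_{x\in (C\cap J(F))\backslash J(F)}f(xg).$$
By Step 1 the sum is locally finite. The function $\varphi$ transforms by $\chi$ and has compact support modulo $J(F)C$. Unfolding its constant terms and using (5.1) shows that it is cuspidal.

Shrink the support of $f^v$. By Step 1, we may assume that only elements $x\in C\cdot J(\mathcal O_v)$ contribute to $\varphi(1)$. Such an $x$ lies in $Z'(F)$, and $\delta_x$ is trivial at every place other than $v$. By Chebotarev, $\delta_x$ is trivial over the splitting field of $\mathcal K$, hence also over $F_v$. So $x\in C$, and $\varphi(1)=f(1)$.

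On $\iota Z^\sharp(\mathcal O_v)$, the function $f_v$ is a positive constant and $\chi$ is trivial. Thus $\operatorname{Re}f(1)>0$ when the support of $f^v$ is small enough. Hence $\varphi\ne0$.

**Step 4: an irreducible constituent.** If $\beta$ is not basic, the centre of $J$ may be larger than $Z$. Choose central $F$-cocharacters $\lambda_1,\dots,\lambda_r$ of $J$ that form a rational basis modulo the $F$-cocharacters of $Z$. Choose an idele $\varpi$ with $|\varpi|\neq1$. The $N$th powers of lifts of the $\lambda_i(\varpi)$ generate a central lattice $\Theta\subset H$.

For a unitary character $\eta$ of $\Theta$, the sum $\sum_{\theta\in\Theta}\eta(\theta)^{-1}\varphi(\theta g)$ is locally finite. It is nonzero for some $\eta$, because $\varphi(1)\ne0$. It is cuspidal and compactly supported modulo $J(F)C\Theta$.

The group $C\Theta$ is cocompact in the adelic centre of $J$ modulo its rational points. So the cuspidal $L^2$-space with character $\chi\eta$ decomposes discretely [MW, I.2.18]. We have shown that this space is nonzero. Any irreducible summand proves (4). ∎

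## 6. Proof of Theorem B

The nonvanishing criterion follows from Theorem A. Assume from now on that $\Omega_\beta(\chi)=1$.

### 6.1. The commutator

For a torus, $\mathcal K=M(1)$. So (2.1) gives a perfect symmetric pairing $\mathcal K\otimes\mathcal K\to A(1)$. Put
$$V={\prod_v}'H^1(F_v,\mathcal K),\qquad L=\operatorname{im}\big(H^1(F,\mathcal K)\to V\big).$$
By local and Poitou–Tate duality [Mi, I §§2, 4], the sum of the local cup products is a perfect skew-symmetric pairing on $V$. Moreover $L$ is discrete and $L^\perp=L$.

The commutator in $\widetilde T_\beta$ of lifts of $t$ and $t'$ is, up to a universal sign, the pairing of $\delta_t$ with $\delta_{t'}$. To see this locally, note that $t,t'$ define a family of torsors over $S^1\times S^1$. The commutator is the component of $\mu$ along the fundamental class of $S^1\times S^1$. Apply (2.2), with $P$ varying along the first circle and $\mathcal Z$ along the second. Only the last term depends on both circles, and it contributes $\pm\,\delta_t\cup\delta_{t'}$.

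Let $W_v=\ker\big(H^1(F_v,\mathcal K)\to H^1(F_v,T^\sharp)\big)$, which is the image of $T(F_v)$. By local duality for tori,
$$W_v^\perp=\operatorname{im}H^1(F_v,\check\Lambda^\sharp)=\ker\big(H^1(F_v,\mathcal K)\to H^2(F_v,\check\Lambda)\big).\tag{6.1}$$
Hence $d_v^2=[W_v^\perp:W_v\cap W_v^\perp]$.

For almost all $v$, Lang's theorem shows that $T(\mathcal O_v)$ maps onto the unramified classes. These form their own annihilator, so $W_v^\perp\subset W_v$ and $d_v=1$.

It follows that $W=\prod'_vW_v$ is open in $V$, that $W^\perp$ is compact, and that $W=T(\mathbb A)/\iota T^\sharp(\mathbb A)$. Put
$$R=W\cap W^\perp,\qquad L_0=\operatorname{im}(T(F)\to W),\qquad L_1=L\cap W,\qquad L_2=L\cap W^\perp .$$

The group $R$ is the image of the centre of the cover, so $\mathcal S=L_0\cap R$. The groups $L_2$ and $\mathcal S$ are discrete and compact, hence finite.

Since $R^\perp=W+W^\perp$, the pairing is perfect on both $W/R$ and $W^\perp/R$. The latter group has order $d^2$, where $d=\prod_vd_v$.

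### 6.2. Two index computations

**Lemma 6.1.** *We have*
$$\frac{[L_1:L_0]}{|L_2|}=|\Xi|\cdot\frac{\tau(T)}{\tau(T^\sharp)}\cdot\frac{[(\check\Lambda^\sharp)^\Gamma:\check\Lambda^\Gamma]}{|\mathcal K(F)|}.$$

*Proof.* Let $s:\mathrm{Sha}^1(F,T^\sharp)\to\mathrm{Sha}^1(F,T)$ be induced by $\iota$. Put $q=|\mathrm{Sha}^1(F,\mathcal K)|$.

The preimage of $W$ in $H^1(F,\mathcal K)$, modulo the image of $T(F)$, is $\ker s$. To obtain $L_1/L_0$ we divide further by the image of $\mathrm{Sha}^1(F,\mathcal K)$, which has order $q/|\Xi|$. So
$$[L_1:L_0]=|\ker s|\,|\Xi|/q .$$

Let $I$ be the image of $H^1(F,\check\Lambda^\sharp)$ in $H^1(F,\mathcal K)$. By (6.1), the preimage of $W^\perp$ in $H^1(F,\mathcal K)$ contains $I$, with quotient
$$\ker\big(\mathrm{Sha}^2(F,\check\Lambda)\to\mathrm{Sha}^2(F,\check\Lambda^\sharp)\big).$$
The groups $\mathrm{Sha}^1(F,T)$ and $\mathrm{Sha}^2(F,\check\Lambda)$ are finite and functorially dual, by global Tate–Nakayama duality. So this quotient is dual to $\operatorname{coker}s$, and
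$$|L_2|=|I|\,|\operatorname{coker}s|/q .$$

Finally, $|\ker s|/|\operatorname{coker}s|=|\mathrm{Sha}^1(F,T^\sharp)|/|\mathrm{Sha}^1(F,T)|$, and $|I|$ is given by the exact sequence
$$0\to(\check\Lambda^\sharp)^\Gamma/\check\Lambda^\Gamma\to\mathcal K(F)\to H^1(F,\check\Lambda)\to H^1(F,\check\Lambda^\sharp)\to I\to0 .$$
Substituting proves the lemma. ∎

**Lemma 6.2.** *With $m$ as in Theorem B, we have $[L_0^\perp\cap W:L_0+R]=m^2$.*

*Proof.* Consider the chain
$$L_0+R\ \subset\ L_1+R\ \subset\ L_1^\perp\cap W\ \subset\ L_0^\perp\cap W .$$
By duality in $W/R$, the first and last inclusions have the same index, namely
$$e=[L_1:L_0+(L\cap R)]=[L_1:L_0]\,|\mathcal S|/|L\cap R| .$$

For the middle inclusion, note that $L_1^\perp=L+W^\perp$ and $L_2^\perp=L+W$, since both sums are closed. There is an isomorphism
$$\frac{(L+W^\perp)\cap W}{L_1+R}\ \cong\ \frac{(L+W)\cap W^\perp}{L_2+R}.$$
Indeed, both sides are the group of triples in $L\times W\times W^\perp$ with sum zero, modulo the subgroup generated by the triples with a zero coordinate.

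Let $\overline L_2$ be the image of $L_2$ in the finite group $W^\perp/R$. It has order $|L_2|/|L\cap R|$. The right side above is $\overline L_2^{\,\perp}/\overline L_2$, of order $d^2/|\overline L_2|^2$. The total index is therefore the square of
$$\frac{e\,d}{|\overline L_2|}=|\mathcal S|\cdot d\cdot\frac{[L_1:L_0]}{|L_2|}.$$
By Lemma 6.1 this equals $m$. ∎

### 6.3. The decomposition

The passage from an index to a multiplicity follows Weissman [W2]. We use the Stone–von Neumann–Mackey theorem in the following form [Mu, §1]. Consider a central extension by $U(1)$ of a second countable locally compact abelian group, with perfect commutator pairing. It has a unique irreducible unitary genuine representation. This representation is induced from any genuine character of the preimage of any closed subgroup equal to its own annihilator.

Push $\widetilde T_\beta$ out along $\chi:C\to U(1)$. We obtain an extension $\mathcal H$ of $W$ by $U(1)$. It is split over $L_0$, because $\Omega_\beta(\chi)=1$. The space to decompose is $\operatorname{Ind}_{U(1)L_0}^{\mathcal H}(\mathrm{id}\cdot1)$.

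The centre $\widetilde R$ of $\mathcal H$ is compact. So this space is the Hilbert sum of the spaces
$$\operatorname{Ind}_{\widetilde RL_0}^{\mathcal H}(\omega\cdot1),$$
where $\omega$ runs over the genuine characters of $\widetilde R$ trivial on $L_0\cap R$.

The commutator is a nondegenerate alternating form on $(L_0^\perp\cap W)/(L_0+R)$. By Lemma 6.2 this group has order $m^2$. A maximal isotropic subgroup gives a closed subgroup $B\subset W$ with $B^\perp\cap W=B$ and $[B:L_0+R]=m$.

The character $\omega\cdot1$ has exactly $m$ extensions to the preimage of $B$. Each induces the unique irreducible representation with central character $\omega$. Induction in stages shows that this representation has multiplicity $m$. ∎

## 7. Examples

**Split tori.** Here $\mathcal K=\mathcal Hom(M,A)$ is constant and $H^1(F_v,\check\Lambda^\sharp)=0$. So $\mathcal S$ and $\Xi$ are trivial and every $d_v$ is $1$. Also $[\check\Lambda^\sharp:\check\Lambda]=|\mathcal K(F)|$. Thus $m=1$, which extends Weissman's multiplicity one theorem to all $\beta$.

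The next two examples have the following form. Let $T_1$ be a torus, let $T_1^\vee$ be the torus with dual cocharacter lattice, and suppose $\mu_N\subset F$. Put $T=T_1\times T_1^\vee$. The quadratic form $Q(\lambda,\lambda')=\lambda'(\lambda)$ is the diagonal of a Galois-invariant bilinear form. It therefore comes from a Brylinski–Deligne cover of degree $N$. For this cover, $T^\sharp\cong T$ and $\iota$ is the $N$th power map.

### 7.1. Unbounded multiplicity

Take $F=\mathbb Q$ and $N=2$. Let $D$ be a product of $2k$ distinct primes congruent to $3$ modulo $4$, with $k\ge1$. Let $T_1$ be the norm-one torus of $\mathbb Q(\sqrt D)$. Then $T$ is anisotropic of dimension two, $\mathcal K=\mu_2^2$, and $\Xi=0$.

By (6.1), $W_v^\perp=\langle D\rangle^2\subset(\mathbb Q_v^\times/\mathbb Q_v^{\times2})^2$. The pairing between its two factors is the Hilbert symbol. The symbol $(D,D)_v=(D,-1)_v$ is $-1$ exactly when $v\mid D$. So $d_v=2$ at these $2k$ places, and $d_v=1$ elsewhere.

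A rational square class that lies locally everywhere in $\langle D\rangle$ is a square locally everywhere in $\mathbb Q(\sqrt D)$, hence a square there. Thus $L_2=\langle D\rangle^2$. At a prime dividing $D$, this group injects into $W_v^\perp$, and $W_v\cap W_v^\perp=0$. Hence $\mathcal S=0$. Theorem B gives
$$m=2^{2k}/4=4^{k-1}.$$
For $D=3\cdot7\cdot11\cdot19$, every genuine automorphic representation has multiplicity $4$.

### 7.2. An obstruction invisible at every place

Take $F=\mathbb Q(\mu_3)$ and $N=3$. Let $E$ be the compositum of $F$ with the cubic subfields of $\mathbb Q(\mu_7)$ and $\mathbb Q(\mu_{181})$.

We have $181\equiv-1\pmod 7$ and $7^6\equiv-1\pmod{181}$, so each of these primes is a cube modulo the other. Hence all decomposition groups in $\Delta=\operatorname{Gal}(E/F)\cong(\mathbb Z/3)^2$ are cyclic.

Let $T_1=\operatorname{Res}_{E/F}\mathbb G_m/\mathbb G_m$. Then $T_1[3]\cong\mathbb F_3[\Delta]/\mathbb F_3$. So $H^1(\Delta',T_1[3])=H^2(\Delta',\mathbb F_3)$ for every subgroup $\Delta'\subset\Delta$.

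The Heisenberg group of order $27$ and exponent $3$ gives a nonzero class in $H^2(\Delta,\mathbb F_3)$ that vanishes on all cyclic subgroups. Therefore $\mathrm{Sha}^1(F,T_1[3])\ne0$. On the other hand $H^1(F,T_1)\subset\operatorname{Br}F$, so $\mathrm{Sha}^1(F,T_1)=0$. It follows that $\Xi\ne0$.

Every character of $K$ is $\Omega_1(\chi)$ for some unitary core character $\chi$: extend a character from the compact subgroup $A\times i_1(K)$ of $\widetilde Z^\sharp/Z^\sharp(F)$. Apply this to a nontrivial character of the quotient $\Xi$ of $K$.

The resulting $\chi$ is automorphic, and all its local packets on $\widetilde T_1$ are nonempty. Yet no automorphic representation of $\widetilde T_1$ has core character $\chi$. By Theorem A, such a representation exists on some $\widetilde T_\beta$.

### 7.3. Basic elements do not suffice at infinity

Take $F=\mathbb C$, $G=\mathrm{PGL}_2$ and $N=4$. Take the cover whose quadratic form has value $1$ on a generator of the cocharacter lattice. Then $G^\sharp=\mathrm{SL}_2$ and $K=\mu_2$.

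The only basic element of $B(\mathbb C,G)$ is the trivial one. So a core character that is nontrivial on $K$ occurs only on covers $\widetilde G_\beta$ with $\beta$ nonbasic. The archimedean condition in Theorem A(3) therefore cannot be dropped.
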